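# A short proof of quasi-isometric bounded generation by ℚ-rank-one subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. W. Morris proved that every arithmetic subgroup of an isotropic, almost-simple ℚ-group is quasi-isometrically boundedly generated by standard ℚ-rank-1 subgroups. We give a simpler proof. We factor an element over ℚ, round each partial product to an element of the arithmetic group, and telescope. The same proof covers $S$-arithmetic groups over number fields.

## 1. Introduction

Let $G$ be a connected, isotropic, almost ℚ-simple algebraic ℚ-group. A *standard ℚ-rank-1 subgroup* of $G$ is a connected, almost ℚ-simple subgroup of ℚ-rank 1 whose Lie algebra is generated by the root spaces $\mathfrak g_\beta$ with $\beta\in\{\pm\alpha,\pm2\alpha,\pm\frac12\alpha\}$, for some root $\alpha$ of some maximal ℚ-split torus of $G$.

**Theorem 1** (Morris [M, Theorem 1.2]). *Let $\Gamma$ be an arithmetic subgroup of $G$. There are constants $r$ and $C$, a finite set $\Gamma_0\subset\Gamma$, and a finite collection $\mathcal L$ of standard ℚ-rank-1 subgroups, such that every $\gamma\in\Gamma$ is a product $x_1\cdots x_r$ in which each factor satisfies one of the following:*

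- *$x_i\in\Gamma\cap L$ for some $L\in\mathcal L$, and $\log\|x_i\|\le C\log\|\gamma\|$;*
- *$x_i\in\Gamma_0$.*

### Previous work

Lubotzky, Mozes and Raghunathan proved this for $\mathrm{SL}_n(\mathbb Z)$ [LMR1, Corollary 3]. For general $G$ they proved a version with no bound on the number of factors [LMR2, §4]. Morris obtained Theorem 1 by refining their argument, and sketched the $S$-arithmetic case. His is the only proof I know of. The theorem is used by Brown, Fisher and Hurtado in their work on Zimmer's conjecture for non-uniform lattices [BFH].

Morris's proof is an elimination procedure inside $\Gamma$. The root coordinates of $\gamma$ are moved into finite sets one at a time, in an order chosen so that no step undoes an earlier one.

### What is new

The new contribution is the proof, which has no elimination procedure. It has three steps.

1. The Bruhat decomposition writes $\gamma$ as a bounded product of *rational* points of parabolic subgroups of semisimple ℚ-rank one.
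2. We round the partial products, independently of one another, to elements of $\Gamma$. Consecutive quotients then lie in finitely many cosets of such parabolic subgroups.
3. Each of these parabolic subgroups is an iterated almost semidirect product of subgroups of standard ℚ-rank-1 subgroups.

This makes the following parts of [M] unnecessary:

- the invariance lemmas for commensurability and isogeny, the reduction to simply connected groups, and the separate treatment of groups that are not absolutely almost simple (3.2, 3.4, 3.6, 4.2);
- the clockwise ordering of the roots in a generic plane, and the recursive elimination based on it (3.5, 4.1);
- the highest-weight representations, the equations for the complement of the big cell, and unique factorization in $\mathbb Q[G]$ (3.8–3.11);
- the analysis of Tits indices (3.7), the induction on ℚ-rank, and the Borel density theorem.

No result of [M], [LMR1] or [LMR2] is used. Our arithmetic input consists of three classical qualitative theorems, (A1)–(A3) below. All three are also used in [M], the third for isogenies. All the estimates are proved here.

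Two ideas are borrowed. In Lemma 3, integrality bounds the split part of an element and cocompactness absorbs the rest. This mechanism appears in rank one in [LMR2, §4] and [M, Lemma 4.1]. Telescoping along a path is the device familiar from the Švarc–Milnor lemma. Our path is a gallery in the Tits building, although we do not need that language.

## 2. Conventions and classical facts

### Norms and heights

Fix a ℚ-embedding $G\subset\mathrm{SL}_n$. For a tuple or matrix $x$ with entries $x_j$, put $\|x\|=\max(2,\max_j|x_j|)$. If $x$ is rational, let $\operatorname{den}(x)$ be the least common denominator of its entries, and put
$$H(x)=\max(\|x\|,\operatorname{den}x).$$
For $t\ge2$, we write $s\prec t$ if $s\le t^C$ for a constant $C$. Constants may depend on $G$, $\Gamma$ and fixed auxiliary choices, but never on the element being factored.

By putting coset representatives into $\Gamma_0$, we may replace $\Gamma$ by $\Gamma\cap G(\mathbb Z)$. So we assume that $\Gamma$ has finite index in $G(\mathbb Z)$, and then $H(\gamma)=\|\gamma\|$ on $\Gamma$. The choice of matrix norm is immaterial: another choice changes $\log\|\gamma\|$ by a bounded factor outside a finite subset of $\Gamma$, and that subset can be put into $\Gamma_0$.

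We use the following elementary observation freely.

**(H)** A fixed polynomial map over ℚ increases each of $\|\cdot\|$ and $\operatorname{den}$ at most polynomially. This applies to inversion in $\mathrm{SL}_n$ and to products of boundedly many matrices. A fixed ℚ-morphism between locally closed subvarieties of affine spaces increases $H$ at most polynomially, since it is given by quotients of polynomials on each member of a finite open cover.

### Structure theory

We use the basic theory of reductive groups, as in [B3, §§20–22] or [BT]. Let $T$ be a maximal ℚ-split torus of $G$, with connected reductive centralizer $Z$ and root system $\Phi$. Thus $\mathfrak g=\mathfrak z\oplus\bigoplus_{\beta\in\Phi}\mathfrak g_\beta$. Let $P=Z\ltimes U$ be a minimal parabolic ℚ-subgroup, with positive roots $\Phi^+$ and simple roots $\Delta$.

For $\beta\in\Phi$, let $M_\beta$ be the centralizer of $(\ker\beta)^\circ$. It is connected and reductive, and its derived group has ℚ-rank 1. Its Lie algebra is the sum of $\mathfrak z$ and the root spaces of the roots proportional to $\beta$. For $\alpha\in\Delta$, let $P_\alpha\supset P$ be the corresponding parabolic subgroup. Then $P_\alpha=M_\alpha\ltimes N_\alpha$, with unipotent radical $N_\alpha\subset U$.

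Fix representatives in $G(\mathbb Q)$ for the elements of the finite relative Weyl group $W$. Let $\ell$ be the length function and $w_0$ the longest element.

**(B1)** *Bruhat decomposition* [B3, 21.15–21.16]. The group $G(\mathbb Q)$ is generated by the $P_\alpha(\mathbb Q)$, $\alpha\in\Delta$. It is the union of the cells $C(w)=P(\mathbb Q)wP(\mathbb Q)$, $w\in W$, and $C(w)C(v)=C(wv)$ whenever $\ell(wv)=\ell(w)+\ell(v)$.

**(B2)** *The big cell* [BT, Proposition 4.10]. The map $(u,p)\mapsto uw_0p$ is a ℚ-isomorphism from $U\times P$ onto the open subvariety $Pw_0P$ of $G$.

### Arithmetic groups

**(A1)** *Finiteness of cusps* [B2, Proposition 15.6]. There is a finite set $F\subset G(\mathbb Q)$ with $G(\mathbb Q)=\Gamma FP(\mathbb Q)$. We fix such a set, with $1\in F$.

**(A2)** *Godement's compactness criterion* [PR, Theorem 4.12]. Every arithmetic subgroup of $P(\mathbb Q)$ is cocompact in
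$$P^1=\{p\in P(\mathbb R): |\chi(p)|=1\text{ for every ℚ-character }\chi\text{ of }P\}.$$
The criterion applies because the identity component of $\bigcap_\chi\ker\chi^2$ is anisotropic modulo its unipotent radical.

**(A3)** [PR, Theorem 4.1]. A surjective ℚ-homomorphism of linear algebraic groups maps arithmetic subgroups onto arithmetic subgroups.

## 3. Factor, round, telescope

**Lemma 2** (factoring over ℚ). *There is $m\ge1$ such that every $g\in G(\mathbb Q)$ is a product $g_1\cdots g_m$ with $g_i\in\bigcup_{\alpha\in\Delta}P_\alpha(\mathbb Q)$ and $H(g_i)\prec H(g)$.*

*Proof.* Suppose $g\in C(v)$, and let $w$ be the representative of $w_0v^{-1}$. Since $\ell(w)+\ell(v)=\ell(w_0)$, we have $wg\in C(w_0)$. By (B2) and (H),
$$g=w^{-1}u\,w_0\,p,\qquad u,p\in P(\mathbb Q),\qquad H(u),H(p)\prec H(g).$$
The elements $u$ and $p$ lie in every $P_\alpha(\mathbb Q)$. The other two factors come from a fixed finite set, whose elements we write once and for all as words in $\bigcup_\alpha P_\alpha(\mathbb Q)$, using (B1). Finally, pad the product with 1's. ∎

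**Lemma 3** (rounding). *For every $g\in G(\mathbb Q)$ there is $\gamma\in\Gamma$ with $g\in\gamma FP(\mathbb Q)$ and $\|\gamma\|\prec H(g)$.*

*Proof.* Write $g=\gamma'fp$ as in (A1). However large $\gamma'$ may be, it and its inverse are integral. So $p=f^{-1}\gamma'^{-1}g$ and $p^{-1}=g^{-1}\gamma'f$ have denominators $\prec H(g)$.

Let $\chi_1,\dots,\chi_d$ be a basis of the group of ℚ-characters of $P$. These are polynomials in the matrix entries, so both $\chi_j(p)$ and its reciprocal $\chi_j(p^{-1})$ have denominator $\prec H(g)$. Every $t\in\mathbb Q^\times$ satisfies $|t|^{-1}\le\operatorname{den}(t)$. Hence
$$|\chi_j(p)|^{\pm1}\prec H(g)\qquad(1\le j\le d).$$

The $\chi_j$ restrict to a basis of a finite-index subgroup of the character group of $T\cong\mathbb G_m^d$. So there is a unique $a\in(\mathbb R_{>0})^d\subset T(\mathbb R)$ with $|\chi_j(a)|=|\chi_j(p)|$ for all $j$. Its coordinates are products of fixed rational powers of the $|\chi_j(p)|$. Therefore $\|a\|\prec H(g)$.

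Now $pa^{-1}\in P^1$. Apply (A2) to the finitely many arithmetic groups $f^{-1}\Gamma f\cap P$, $f\in F$. This gives $pa^{-1}=\delta c$, where $\delta\in f^{-1}\Gamma f\cap P$ and $c$ lies in a fixed compact set. Put $\gamma=\gamma'f\delta f^{-1}\in\Gamma$. Then
$$g=\gamma f\,(\delta^{-1}p)=\gamma f\,ca.$$
The first equality shows that $g\in\gamma FP(\mathbb Q)$. The second shows that $\gamma=ga^{-1}c^{-1}f^{-1}$ has norm $\prec H(g)$. ∎

**Proposition 4** (telescoping). *Every $\gamma\in\Gamma$ is a product of $m$ elements, each of norm $\prec\|\gamma\|$, of the set*
$$Y=\bigcup_{\alpha\in\Delta}\ \bigcup_{f,f'\in F}\bigl(\Gamma\cap f'P_\alpha f^{-1}\bigr).$$

*Proof.* Write $\gamma=g_1\cdots g_m$ as in Lemma 2. The partial products have height $\prec\|\gamma\|$. So for $0\le i\le m$, Lemma 3 gives
$$g_1\cdots g_i=\gamma_if_ip_i,\qquad \gamma_i\in\Gamma,\quad f_i\in F,\quad p_i\in P(\mathbb Q),\quad\|\gamma_i\|\prec\|\gamma\|.$$
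At the two ends we take $\gamma_0=1$ and $\gamma_m=\gamma$, with $f_i=p_i=1$.

The elements $y_i=\gamma_{i-1}^{-1}\gamma_i\in\Gamma$ have norm $\prec\|\gamma\|$, and $y_1\cdots y_m=\gamma$. Moreover,
$$y_i=f_{i-1}\,\bigl(p_{i-1}\,g_i\,p_i^{-1}\bigr)\,f_i^{-1}.$$
If $g_i\in P_\alpha$, then the middle factor also lies in $P_\alpha$, because $P\subset P_\alpha$. So $y_i\in Y$. ∎

## 4. The groups $P_\alpha$, and the end of the proof

Call a subset $X\subset\Gamma$ *good* if the conclusion of Theorem 1 holds for all $\gamma\in X$, for a single choice of $r,C,\Gamma_0,\mathcal L$. Subsets, finite unions and $\Gamma$-translates of good sets are good. Since $\prec$ is transitive, we also have:

$(*)$ If every $\gamma\in X$ is a product of boundedly many elements of a fixed good set, each of norm $\prec\|\gamma\|$, then $X$ is good.

Call a ℚ-subgroup $A\subset G$ *good* if $\Gamma\cap A$ is good. Every ℚ-subgroup of a standard ℚ-rank-1 subgroup is trivially good.

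**Lemma 5.** *Let $A$ and $B$ be good connected ℚ-subgroups, with $A$ normalizing $B$. If $A\cap B$ is finite or $A$ is reductive, then $AB$ is good.*

*Proof.* If $A$ is reductive, its connected normal ℚ-subgroup $(A\cap B)^\circ$ has a connected almost direct complement defined over ℚ. Replacing $A$ by this complement does not change $AB$. So in either case we may assume that $A\cap B$ is finite.

Let $\pi\colon AB\to AB/B$ be the quotient map, and embed $AB/B$ in some $\mathrm{SL}_N$ over ℚ. By (A3), $\pi(\Gamma\cap A)$ has finite index in $\pi(\Gamma\cap AB)$. So every $\gamma\in\Gamma\cap AB$ can be written as
$$\gamma=eab,\qquad a\in\Gamma\cap A,\quad b\in\Gamma\cap B,$$
with $e$ in a fixed finite subset of $\Gamma\cap AB$.

The isogeny $\pi|_A$ is a finite morphism. Hence each entry of $a$ is a root of a monic polynomial whose coefficients are fixed polynomials in the entries of $\pi(a)=\pi(e^{-1}\gamma)$. It follows that $\|a\|\prec\|\gamma\|$, and then $\|b\|=\|a^{-1}e^{-1}\gamma\|\prec\|\gamma\|$. Now apply $(*)$. ∎

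We recall why each root $\beta$ gives a standard subgroup. The derived group of $M_\beta$ has ℚ-rank 1, so exactly one of its almost ℚ-simple factors is isotropic. Call this factor $L_\beta$; it has ℚ-rank 1. The split torus $T$ centralizes the anisotropic factors, so all root spaces of $M_\beta$ lie in $\operatorname{Lie}L_\beta$. The subalgebra they generate is normalized by $\mathfrak z$, so it is a nonzero ℚ-ideal of $\operatorname{Lie}M_\beta$, and must equal $\operatorname{Lie}L_\beta$. Thus $L_\beta$ is a standard ℚ-rank-1 subgroup, it is normalized by $Z$, and $M_\beta=ZL_\beta$.

**Lemma 6.** *For $\alpha\in\Delta$ and $f\in G(\mathbb Q)$, the group $fP_\alpha f^{-1}$ is good.*

*Proof.* The pair $(T,P)$ was arbitrary, so after conjugating it we may assume $f=1$.

*The group $U$ is good.* Call $\Psi\subset\Phi^+$ *convex* if it contains every root in the convex cone that it spans. In that case $\bigoplus_{\beta\in\Psi}\mathfrak g_\beta$ is the Lie algebra of a connected ℚ-subgroup $U_\Psi\subset U$.

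If $\Psi\neq\emptyset$, choose an extreme ray $R$ of its cone, spanned by a root $\beta$, and put $\Psi'=\Psi\setminus R$. Since $R$ is extreme, $\Psi'$ is convex and every root in $\Psi+\Psi'$ lies in $\Psi'$. Hence
$$U_\Psi=U_{\Psi\cap R}\ltimes U_{\Psi'},\qquad U_{\Psi\cap R}\subset L_\beta.$$
By Lemma 5 and induction on $|\Psi|$, every $U_\Psi$ is good. In particular, $U=U_{\Phi^+}$ is good.

*The group $Z$ is good.* The subspace $\sum_{\beta\in\Phi}\bigl(\mathfrak g_\beta+[\mathfrak g_\beta,\mathfrak g_{-\beta}]\bigr)$ is stable under brackets with $\mathfrak z$ and with every root space. It is therefore a nonzero ℚ-ideal of $\mathfrak g$, and so equals $\mathfrak g$. Taking the zero weight space gives
$$\mathfrak z=\sum_{\beta\in\Phi}[\mathfrak g_\beta,\mathfrak g_{-\beta}].$$
Hence $Z$ is the product of its normal ℚ-subgroups $(Z\cap L_\beta)^\circ$. Each of these is good, and each is reductive because it is normal in $Z$. Repeated use of Lemma 5 shows that $Z$ is good.

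Two more applications of Lemma 5 show that $M_\alpha=ZL_\alpha$ and $P_\alpha=M_\alpha N_\alpha$ are good, since $N_\alpha\subset U$. ∎

**Proof of Theorem 1.** If $\Gamma\cap f'P_\alpha f^{-1}$ contains an element $e$, then it equals $e\,(\Gamma\cap fP_\alpha f^{-1})$, which is good by Lemma 6. So $Y$ is a finite union of good sets. By Proposition 4 and $(*)$, $\Gamma$ is good. ∎

## 5. $S$-arithmetic groups

The same proof gives the extension stated in [M, Propositions 5.1 and 5.2]. Let $K$ be a number field, $S$ a finite set of places containing the archimedean ones, and $\mathcal O_S$ the ring of $S$-integers. Normalize the absolute values so that the product formula holds. Put $K_S=\prod_{v\in S}K_v$ and $|t|_S=\prod_{v\in S}|t|_v$. For tuples over $K_S$ and over $K$ respectively, define
$$\|x\|=\max\Bigl(2,\ \max_{v\in S}\max_j|x_j|_v\Bigr),\qquad \operatorname{den}(x)=\prod_{v\notin S}\max\Bigl(1,\ \max_j|x_j|_v\Bigr).$$
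As before, put $H(x)=\max(\|x\|,\operatorname{den}x)$.

**Theorem 7.** *Let $G$ be a connected, isotropic, almost $K$-simple $K$-group, and let $\Gamma\subset G(K)$ be commensurable with $G(\mathcal O_S)$. Then the conclusion of Theorem 1 holds, with this norm and with standard $K$-rank-1 subgroups.*

*Proof.* In §§2–4, replace $\mathbb Q,\mathbb Z,\mathbb R$ by $K,\mathcal O_S,K_S$, and measure the values of characters by $|\cdot|_S$. The structure theory is valid over any field of characteristic zero. We check the remaining inputs.

*(H).* The bounds for polynomial maps hold place by place, with multiplicative constant 1 at almost all places. The Weil height $H_W(x)=\prod_v\max(1,\max_j|x_j|_v)$ satisfies $H\le2H_W$ and $H_W\le H^{|S|+1}$. Since $H_W(1/t)=H_W(t)$ for $t\in K^\times$, the bound for quotients of polynomials follows.

*(A1).* The group $\Gamma$ contains a finite-index subgroup of $G(\mathcal O_K)$. So the statement follows from the one over ℚ by restriction of scalars.

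*(A2).* Let $P(\mathbb A)^1$ be the group of adelic points of $P$ at which every $K$-character has idele norm 1. Every unipotent element of $P(K)$ lies in $U$, so $P(K)\backslash P(\mathbb A)^1$ is compact by the adelic compactness criterion [B1, Theorem 5.8]. The subgroup $P^1\times\prod_{v\notin S}P(\mathcal O_v)$ is open in $P(\mathbb A)^1$. Its orbits on the quotient are therefore open, hence closed, hence compact. The orbit of the identity maps continuously onto $P(\mathcal O_S)\backslash P^1$, which is thus compact. The same then holds for every subgroup of $P(K)$ commensurable with $P(\mathcal O_S)$.

*(A3).* A surjective $K$-homomorphism maps $S$-arithmetic subgroups onto $S$-arithmetic subgroups [PR, Theorem 5.9].

In Lemma 3, the inequality $|t|_S^{-1}\le\operatorname{den}(t)$ for $t\in K^\times$ follows from the product formula. We choose the element $a$ in $(\mathbb R_{>0})^d\subset T(K_{v_0})\subset T(K_S)$, for one fixed archimedean place $v_0$, so that $|\chi_j(a)|_S=|\chi_j(p)|_S$ for all $j$. In Lemma 5, we apply the bound for the roots of a monic polynomial at each $v\in S$. Everything else is unchanged. ∎
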